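# Sharp conditions for the optimal estimation of probability measures in weak and strong topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F_H$ be the union of the unit balls of a family of reproducing kernel Hilbert spaces on $\mathbb R^d$. Sriperumbudur gave sufficient conditions under which the kernel density estimator with $L^1$ optimal bandwidth has error $n^{-1/2}$ in $\|\cdot\|_{\mathcal F_H}$. We replace his smoothness assumptions by a necessary and sufficient one: $\mathcal F_H$ must be bounded in the Hölder–Zygmund space of order $d/2$. This criterion holds without translation invariance if the family has a finite entropy integral. It holds without any entropy assumption if the family is translation invariant and the distribution has a logarithmic moment. In both cases the uniform central limit theorem follows. We then determine what other estimators can achieve for translation invariant kernels. One $L^1$ optimal estimator can attain the rate $n^{-1/2}$ for every kernel with spectral tail at most $\tau(R)$ if and only if $\tau(R)=O(1/\log R)$. The estimator we construct is also minimax, for every $\tau$ at once, in the supremum of these kernel distances.

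## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. with law $P$ and density $p\in W^s_1(\mathbb R^d)$, and let $P_n$ be their empirical measure. Over a Donsker class $\mathcal F$, the measure $P_n$ estimates $P$ at the rate $n^{-1/2}$, but it is useless in total variation. Under a moment condition, the kernel density estimator $P_n*K_h$ with $h\asymp n^{-1/(2s+d)}$ attains the optimal $L^1$ rate $n^{-s/(2s+d)}$. An estimator with both virtues has the *plug-in property* of Bickel and Ritov [3]. For kernel estimators, the behavior over $\mathcal F$ has been studied by Yukich [20], van der Vaart [17], Giné and Nickl [9, 10] and Beutner and Zähle [2], among others.

Sriperumbudur [13] considered the class
$$\mathcal F_H=\{f:\ \|f\|_{\mathcal H_k}\le1\text{ for some }k\in\mathcal K\},$$
where $\mathcal H_k$ is the reproducing kernel Hilbert space of $k$. For suitable families $\mathcal K$, the norm $\|\cdot\|_{\mathcal F_H}$ metrizes weak convergence. His Theorem 4.1 gives $\|P_n*K_h-P_n\|_{\mathcal F_H}=o(n^{-1/2})$ at the $L^1$ optimal bandwidth. It assumes translation invariance, an integer order of smoothness $m>d/2$, and entropy bounds for the classes of derivatives of the kernels. A further entropy bound for $\mathcal K$ gives the rate $n^{-1/2}$.

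The uniform central limit theorem (UCLT) is proved in [13] for single kernels and for three parametric families with compact parameter sets. The Donsker property of a general $\mathcal F_H$ is left open there. Cárcamo, Cuevas and Rodríguez [6] later proved it when one bounded kernel dominates the whole family. That assumption fails already for the Gaussian kernels $e^{-\sigma|x-y|^2}$, $0<\sigma\le1$.

Our first result, Theorem 3.1, shows that the entropy bound on $\mathcal K$, together with equicontinuity, already makes $\mathcal F_H$ universal Donsker. In dimension $d\ge2$ this covers every equicontinuous family of radial kernels. The main results, Theorems 4.1 and 4.2, give the exact smoothness that the kernel density estimator requires. Nothing is assumed about the entropy of derivatives, and the endpoint $m=d/2$ is included.

It is then natural to ask whether a better density estimator works for all continuous translation invariant kernels at once. Theorems 4.4 and 4.5 show that the answer is no, and they locate the boundary. Let $\mathcal K_\tau$ be the family of translation invariant kernels whose spectral measure gives mass at most $\tau(R)$ to $\{|\omega|>R\}$. Under a moment condition on $P$, we obtain the following.

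| The rate $n^{-1/2}$ is attained | if and only if |
|---|---|
| by the $L^1$ optimal kernel density estimator, in the supremum distance over $\mathcal K_\tau$ | $\tau(R)=O(R^{-d})$ |
| by some $L^1$ optimal estimator, in the supremum distance over $\mathcal K_\tau$ | $\int_1^\infty\tau(R)\,dR/R<\infty$ |
| by one $L^1$ optimal estimator, in the distance of each $k\in\mathcal K_\tau$ | $\tau(R)=O(1/\log R)$ |

The closest earlier lower bounds that we know are those of Bickel and Ritov [3], who rule out the plug-in property for the class of all bounded functions, and of Tolstikhin, Sriperumbudur and Muandet [15], who prove the lower bound $n^{-1/2}$ for a fixed kernel. Notation is collected in Section 2, and the proofs not given in the text are in Section 6.

## 2. Definitions and notation

For a finite signed measure or integrable function $\mu$, let $\|\mu\|_1$ be its total variation norm and let $\phi_\mu(\omega)=\int e^{i\omega\cdot x}d\mu(x)$. We write $\phi_n=\phi_{P_n}$, $\mathbb G_n=\sqrt n(P_n-P)$ and $g_h=h^{-d}g(\cdot/h)$. The $\varepsilon_i$ are independent Rademacher variables. Throughout, $s\ge1$ is an integer, and $W^s_1$ is the space of functions on $\mathbb R^d$ with integrable derivatives up to order $s$.

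A *smoothing kernel* is an even $K\in L^1$ with $\int K=1$. It has *order* $r$ if its moments of degree $1,\dots,r-1$ vanish and $\int|t|^r|K(t)|\,dt<\infty$.

$\mathcal K$ always denotes a family of real continuous positive definite kernels on $\mathbb R^d$ with $k(x,x)\le1$. The functions in $\mathcal F_H$ are then continuous and bounded by $1$, and
$$\|\mu\|_{\mathcal F_H}:=\sup_{f\in\mathcal F_H}|\mu f|=\sup_{k\in\mathcal K}\|\mu\|_k,\qquad \|\mu\|_k^2=\iint k\,d\mu\,d\mu .$$
If $k$ is translation invariant, then $k(x,y)=\int e^{i\omega\cdot(x-y)}d\Lambda_k(\omega)$ for a symmetric measure $\Lambda_k$ of mass at most $1$, and
$$\|\mu\|_k^2=\int|\phi_\mu|^2\,d\Lambda_k. \tag{2.1}$$
The unit ball of $\mathcal H_k$ then consists of the functions $\int g(\omega)e^{i\omega\cdot x}d\Lambda_k(\omega)$ with $g(-\omega)=\overline{g(\omega)}$ and $\|g\|_{L^2(\Lambda_k)}\le1$. For a family of such kernels put
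$$\tau_{\mathcal K}(R)=\sup_{k\in\mathcal K}\Lambda_k\{|\omega|>R\}.$$
In this case $\mathcal F_H$ is invariant under translations, and it is equicontinuous if and only if $\tau_{\mathcal K}(R)\to0$.

Fix a Littlewood–Paley decomposition $\delta_0=\sum_{j\ge0}\chi_j$. Thus $\phi_{\chi_0}$ is supported in $\{|\omega|\le2\}$, and for $j\ge1$ the $\chi_j$ are $L^1$-normalized dilates of one Schwartz function, with $\phi_{\chi_j}$ supported in $\{2^{j-1}\le|\omega|\le2^{j+1}\}$. For $g=f*\chi_j$, Bernstein's inequalities [1, Lemma 2.1] give
$$\max_{|\alpha|=l}\|\partial^\alpha g\|_\infty\le C2^{jl}\|g\|_\infty,$$
and for $j\ge1$ also the reverse inequality.

We use the following standard facts [18, Sections 1.5, 2.1.2 and 2.3]. If a uniformly bounded class $\mathcal F$ is $P$-Donsker, then it is totally bounded in $L^2(P)$, and
$$\sup_n E\|\mathbb G_n\|_{\mathcal F}<\infty,\qquad\lim_{\delta\to0}\limsup_n E\|\mathbb G_n\|_{\mathcal F_\delta}=0, \tag{2.2}$$
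where $\mathcal F_\delta=\{f-g:f,g\in\mathcal F,\ \|f-g\|_{L^2(P)}<\delta\}$. Conversely, $\mathcal F$ is $P$-Donsker if there are maps $f\mapsto f^{(j)}$ into $P$-Donsker classes such that
$$\lim_{j\to\infty}\sup_n E\sup_{f\in\mathcal F}|\mathbb G_n(f-f^{(j)})|=0. \tag{2.3}$$
By McDiarmid's inequality, the norm of $n^{-1/2}\sum_i\xi_i$, for independent $\xi_i$ of norm at most $B$, exceeds its mean by $u$ with probability at most $e^{-u^2/2B^2}$.

Approximate minimizers are always chosen universally measurable. Constants $C,c>0$ may change from line to line.

## 3. The class $\mathcal F_H$ and its Donsker property

### 3.1. Three conditions

**Smoothness.** For real $m>0$ and $l=\lfloor m\rfloor+1$, condition (S$_m$) is
$$\sup_{k\in\mathcal K,\,x\in\mathbb R^d}\ \sum_{i,j=0}^l(-1)^{i+j}\binom li\binom lj k(x+it,x+jt)\le C|t|^{2m},\qquad t\in\mathbb R^d .$$
The left side equals $\sup_{f\in\mathcal F_H}\|\Delta_t^lf\|_\infty^2$, where $\Delta_t^l$ is the $l$-th difference with step $t$. So (S$_m$) says that $\mathcal F_H$ is bounded in the Hölder–Zygmund space $B^m_{\infty\infty}$. By [16, Theorem 2.5.12], this is equivalent to
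$$\sup_{f\in\mathcal F_H}\|f*\chi_j\|_\infty\le C2^{-jm},\qquad j\ge0. \tag{3.1}$$
In particular, (S$_m$) implies equicontinuity.

For translation invariant kernels the left side of (S$_m$) is $\sup_k\int|e^{i\omega\cdot t}-1|^{2l}d\Lambda_k$. Hence
$$(\mathrm S_m)\iff\tau_{\mathcal K}(R)=O(R^{-2m}). \tag{3.2}$$
For "$\Rightarrow$", average over $|t|\le1/R$. For "$\Leftarrow$", use $|e^{i\omega\cdot t}-1|\le\min(2,|\omega||t|)$ on dyadic shells.

**Entropy.** Let $\mathcal K_0$ be a family of kernels as in Section 2. Let $N(\epsilon)$ be the supremum, over probability measures $Q$, of its $\epsilon$-covering number in $L^2(Q\otimes Q)$, and put
$$I(\delta)=\int_0^\delta(1+\log N(\epsilon))\,d\epsilon .$$
Condition (E) is that, for some $\mathcal K_0$ with $I(1)<\infty$, every $k\in\mathcal K$ is a mixture of members of $\mathcal K_0$ with mixing measure of mass at most $1$. We then set
$$\Omega(u)=\begin{cases}I(u)&\text{if }\mathcal K=\mathcal K_0,\\ \inf_{\delta>0}\{I(\delta)+u\sqrt{N(\delta)}\}&\text{otherwise.}\end{cases}$$
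The function $\Omega$ is concave and nondecreasing, with $\Omega(u)\ge u$ and $\Omega(0+)=0$.

The rate $n^{-1/2}$ in [13] is obtained from an entropy bound $A\epsilon^{-\beta}$, $\beta<1$, in an empirical metric. If that bound holds for all samples, then (E) holds with $\mathcal K_0=\mathcal K$. To see this, apply the law of large numbers for U-statistics to a finite separated set.

**Tails.** Condition (T) on $P$ is that $\sqrt n(\phi_n-\phi_P)$ converges in law, in the uniform norm, on every ball. It holds if $E\log^{1+\delta}(2+|X_1|)<\infty$ for some $\delta>0$ (Marcus [11], Csörgő [7]).

### 3.2. Donsker theorems

**Theorem 3.1.**

(a) *If (E) holds and $\mathcal F_H$ is equicontinuous at every point, then $\mathcal F_H$ is $P$-Donsker for every $P$.*

(b) *If the kernels are translation invariant and $\int_1^\infty\tau_{\mathcal K}(R)\,dR/R<\infty$, then $\mathcal F_H$ is $P$-Donsker for every $P$ satisfying (T).*

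(c) *If the kernels are translation invariant and $\mathcal F_H$ is $P$-Donsker for one $P$ with a density, then $\mathcal F_H$ is equicontinuous.*

**Proposition 3.2.** *Condition (E) holds for every family of mixtures of kernels $\psi(A(x-y))$, where $\psi$ is continuous, radial and positive definite on some $\mathbb R^l$ with $l\ge2$, $\psi(0)\le1$, and $A$ is an $l\times d$ matrix.*

**Remark 3.1.** (i) For $d\ge2$, a family of radial kernels therefore generates a universal Donsker class if and only if $\mathcal F_H$ is equicontinuous. All four families of [13, Theorem 4.2] are equicontinuous mixtures of possibly anisotropic Gaussian kernels. They are thus universal Donsker on their full parameter ranges.

(ii) Condition (T) cannot be weakened in (b). For the family $\{\cos(\omega\cdot(x-y)):|\omega|\le R\}$, the class $\mathcal F_H$ contains $\cos(\omega\cdot x)$ and $\sin(\omega\cdot x)$ for all $|\omega|\le R$.

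The proofs here and in Section 4 rest on three lemmas. The first uses the Rademacher chaos approach of [13, 19]. The second is a variant of bounds of Neumann and Reiß [12] and of Sriperumbudur and Szabó [14].

**Lemma 3.3.** *Assume (E). Let $\mu_1,\dots,\mu_n$ be signed measures with $\|\mu_i\|_1\le B$, where $B\ge1$, and let $u=n^{-1}\sum_i\|\mu_i\|_{\mathcal F_H}^2$. Then*
$$E\Big\|n^{-1/2}\sum_i\varepsilon_i\mu_i\Big\|_{\mathcal F_H}^2\le CB^2\,\Omega(u).$$

**Lemma 3.4.** *Let $M(P)=\sup_nE\sup_{|\omega|\le1}|n^{-1/2}\sum_j\varepsilon_je^{i\omega\cdot X_j}|$. There are random variables $Z_n\ge0$ with $EZ_n^2\le C_d(1+M(P)^2)$ such that*
$$\sqrt n\,|\phi_n(\omega)-\phi_P(\omega)|\le Z_n+\sqrt{2(d+1)\log(3+|\omega|)}\qquad\text{for all }\omega .$$
*Moreover, $M(P)<\infty$ under (T), and $M(P)^2\le C_d\log(2+E|X_1|)$.*

**Lemma 3.5.** *Let $\mathcal F_H$ be $P$-Donsker. For each $n$, let $(X_i,Y_i)_{i\le n}$ be i.i.d. pairs with both marginals equal to $P$. Then*
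$$E\sup_{f\in\mathcal F_H}\Big|n^{-1/2}\sum_i\big(f(Y_i)-f(X_i)\big)\Big|$$
*is bounded uniformly in $n$ and in the coupling. It tends to $0$ if $Y_1-X_1\to0$ in probability.*

## 4. Main results

### 4.1. The kernel density estimator

**Theorem 4.1.** *Let $\mathcal K$ satisfy (S$_m$) for a real $m>0$. Let $K$ have order $r>s+m$, and let $P$ have a density $p\in W^s_1$.*

(a) *Under (E), for all $n$, $0<h\le1$ and $t>0$, with probability at least $1-e^{-t}$,*
$$\|P_n*K_h-P_n\|_{\mathcal F_H}\le C\left(\sqrt{\frac{\Omega(h^{2m})}n}+h^m\sqrt{\frac tn}+\|p\|_{W^s_1}h^{s+m}\right),$$
*where $C$ does not depend on $p$, $n$, $h$ or $t$.*

(b) *Let $h=h_n=O(n^{-1/(2s+2m)})$, and assume one of the following:*

1. *(E) holds.*
2. *The kernels are translation invariant and $\mathcal F_H$ is $P$-Donsker. The latter is automatic under (T).*
3. *$\mathcal F_H$ is $P$-Donsker, $m\ge d/2$, and $E|X_1|^\gamma<\infty$ for some $\gamma>d$.*

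*Then*
$$\sqrt n\,\|P_n*K_h-P_n\|_{\mathcal F_H}\to0\ \text{ a.s.},\qquad\sqrt n\,(P_n*K_h-P)\leadsto\mathbb G_P\ \text{ in }\ell^\infty(\mathcal F_H), \tag{4.1}$$
*where $\mathbb G_P$ is the $P$-Brownian bridge.*

The smoothness assumption cannot be weakened for any family.

**Theorem 4.2.** *Let $K$ be any smoothing kernel and $h_n\asymp n^{-1/(2s+2m)}$. If $\mathcal K$ does not satisfy (S$_m$), then there is a density $p\in W^s_1$ for which $\sqrt n\,\|P_n*K_{h_n}-P\|_{\mathcal F_H}\to\infty$ in probability along a subsequence. If the kernels are translation invariant, $p$ can be taken with compact support.*

The choice $m=d/2$ gives the following characterization.

**Corollary 4.3.** *Let $h_n\asymp n^{-1/(2s+d)}$ and let $K$ have order $r>s+d/2$. Either assume (E) and let $p$ range over all densities in $W^s_1$, or assume translation invariance and let $p$ range over those satisfying (T). The following are equivalent:*

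(i) *$\mathcal K$ satisfies (S$_{d/2}$);*

(ii) *$\|P_n*K_{h_n}-P\|_{\mathcal F_H}=O_P(n^{-1/2})$ for every $p$;*

(iii) *(4.1) holds for every $p$.*

**Remark 4.1.** (i) The Matérn kernel of the Sobolev space $H^\beta_2$ has $\tau_{\mathcal K}(R)\asymp R^{d-2\beta}$. So (4.1) holds for all $p\in W_1^s$ at the $L^1$ optimal bandwidth exactly when $\beta\ge d$. The condition in [13] amounts to $\beta>\lfloor d/2\rfloor+1+d/2$. The Laplace kernel $e^{-|x-y|}$ has $\beta=(d+1)/2$, so it works for $d=1$ and fails for every $d\ge2$.

(ii) For mixtures of the kernels $e^{-\sigma|x-y|^2}$, a uniform bound on the moment of order $d/2$ of $\sigma$ suffices. In [13] a moment of order $r>s+d/2$ is used.

(iii) Case 3 applies to any class $\mathcal G$ of continuous functions bounded by $1$, through the kernels $g(x)g(y)$, $g\in\mathcal G$. Hölder balls of order greater than $d/2$ are Donsker under this moment condition, so the point of case 3 is the endpoint $m=d/2$.

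(iv) Rates for $\|P_n*K_h-P\|_{\mathcal F_H}$ must be understood in probability or in expectation. The law of the iterated logarithm excludes an almost sure rate $n^{-1/2}$.

**Proof of Theorem 4.1.** Put
$$B_h(p)=\sup_{f\in\mathcal F_H}\Big|\int(f*K_h-f)\,p\Big|,\qquad V_n=\sup_{f\in\mathcal F_H}|\mathbb G_n(f*K_h-f)| .$$
Since $K$ is even, $\|P_n*K_h-P_n\|_{\mathcal F_H}\le B_h(p)+n^{-1/2}V_n$.

*The bias.* If $g$ is a $j$-th Littlewood–Paley block, Taylor's formula and Bernstein's inequality give
$$\|g*K_h-g\|_\infty\le C\min\{1,(2^jh)^r\}\,\|g\|_\infty. \tag{4.2}$$
Summing over $j$ and using (3.1), we get
$$\sup_{f\in\mathcal F_H}\|f*K_h-f\|_\infty\le Ch^m. \tag{4.3}$$
Let $\check p(x)=p(-x)$ and $u=f*\check p$. Then $\int(f*K_h-f)p=(u*K_h-u)(0)$. For $j\ge1$,
$$\|u*\chi_j\|_\infty\le C2^{-js}\max_{|\alpha|=s}\|f*\chi_j*\partial^\alpha\check p\|_\infty\le C2^{-j(s+m)}\|p\|_{W^s_1},$$
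and the final bound is clear for $j=0$. Since $r>s+m$, (4.2) yields
$$B_h(p)\le Ch^{s+m}\|p\|_{W^s_1}.$$
This holds for signed $p$ as well. For $p\in C_c^\infty$ we have $B_h(p)\le\|p*K_h-p\|_1=O(h^r)$. Since $C_c^\infty$ is dense in $W^s_1$, it follows that $B_h(p)=o(h^{s+m})$ for every $p\in W^s_1$. In (b), the bias is therefore $o(n^{-1/2})$.

*Concentration.* By (4.3) and McDiarmid's inequality,
$$\Pr\big(V_n>EV_n+Ch^m\sqrt t\,\big)\le e^{-t}. \tag{4.4}$$
Take $t=2\log n$ and apply the Borel–Cantelli lemma. The first claim in (4.1) then follows once $EV_n\to0$. The second follows from the first and the Donsker property. In case 1, and in case 2 under (T), that property is supplied by Theorem 3.1.

*Case 1 and part (a).* Symmetrize and apply Lemma 3.3 to $\mu_i=\delta_{X_i}*K_h-\delta_{X_i}$. By (4.3), $EV_n\le C\,\Omega(h^{2m})^{1/2}$. This proves both claims.

For the other two cases put $v_n(y)=E\sup_f|\mathbb G_n(f(\cdot+y)-f)|$, so that
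$$EV_n\le\int v_n(ht)\,|K(t)|\,dt. \tag{4.5}$$

*Case 2.* Here we follow the idea of [17, 20]. The class $\mathcal F_H$ is translation invariant and uniformly equicontinuous. By (2.2), $v_n$ is uniformly bounded, and $v_n(y_n)\to0$ whenever $y_n\to0$. Dominated convergence in (4.5) gives $EV_n\to0$.

*Case 3.* We have $\|p(\cdot-y)-p\|_1\le C|y|$. Hence there are $X,Y$, both with law $P$, such that the event $A=\{Y\ne X+y\}$ has probability $\eta\le C|y|$. Write
$$f(X+y)-f(X)=[f(Y)-f(X)]+1_A\,f(X+y)-1_A\,f(Y).$$
By Lemma 3.5 and dominated convergence, the first term contributes $o(1)$ to (4.5).

For the second term, take independent copies $(X_i,A_i)$. Let $\nu_n$ be the random measure $n^{-1/2}\sum_i1_{A_i}\delta_{X_i}$ minus its mean. Fix an even Schwartz function $W$ with $\phi_W=1$ on $\{|\omega|\le2\}$, and put $W^j=W_{2^{-j}}$. Then $f*\chi_j=f*\chi_j*W^j$. By (3.1), every translate $f$ of a member of $\mathcal F_H$ satisfies
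$$|\nu_nf|\le C\sum_{j\ge0}2^{-jd/2}\|\nu_n*W^j\|_1 .$$
Choose $d<\gamma'<\gamma$ and put $\theta=(1-\gamma'/\gamma)/2$. The Cauchy–Schwarz and Hölder inequalities give
$$\begin{aligned}E\|\nu_n*W^j\|_1&\le\int\big(E\,1_AW^j(x-X)^2\big)^{1/2}dx\\&\le C\Big(E\,1_A\int(1+|x|)^{\gamma'}W^j(x-X)^2dx\Big)^{1/2}\\&\le C2^{jd/2}\big(E\,1_A(1+|X|)^{\gamma'}\big)^{1/2}\le C2^{jd/2}\eta^\theta .\end{aligned}$$
Also $E\|\nu_n*W^j\|_1\le C\sqrt n\,\eta$. Use the first bound when $2^{jd}\le n$ and the second otherwise. This gives $E\sup_f|\nu_nf|\le C\eta^\theta\log(2n)$.

The third term is bounded in the same way, with $Y$ in place of $X$. Together these two terms contribute $O(h^\theta\log n)=o(1)$ to (4.5). ∎

### 4.2. Beyond the kernel density estimator

Fix $\gamma>d$, and let $\mathcal P$ be the set of densities with $\|p\|_{W^s_1}\le L$ and $\int|x|^\gamma p\le L$. We call an estimator $\hat p_n$ *$L^1$ optimal* if $\|\hat p_n\|_1$ is bounded by a constant and
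$$\sup_{p\in\mathcal P}E\|\hat p_n-p\|_1=O(n^{-s/(2s+d)}).$$
The kernel density estimator with $h\asymp n^{-1/(2s+d)}$ and a bounded, compactly supported $K$ of order $s$ is the standard example.

For a nonincreasing $\tau:[1,\infty)\to[0,1]$, let $\mathcal K_\tau$ consist of all translation invariant kernels with $k(x,x)\le1$ and $\Lambda_k\{|\omega|>R\}\le\tau(R)$ for $R\ge1$. Put
$$\|\mu\|_\tau=\sup_{k\in\mathcal K_\tau}\|\mu\|_k,\qquad r_n(\tau)=n^{-1/2}\Big(1+\int_1^n\tau(t)\frac{dt}t\Big)^{1/2}.$$

We now correct an arbitrary pilot estimator $\hat p_n$. Fix $0<\kappa<1/2$ and put $\rho=2\kappa/(d(d+3))$. Let $\mathcal Q_n$ be the set of probability measures $Q$ satisfying both
$$\sup_{|\omega|\le n^\rho}\sqrt n\,|\phi_Q-\phi_n|\le n^{-\rho}\quad\text{and}\quad\sup_{|\omega|\le n^2}\sqrt n\,|\phi_Q-\phi_n|\le10\sqrt{d\log n}. \tag{4.6}$$
This set contains $P_n$. Let $Q_n\in\mathcal Q_n$ minimize $\|Q-\hat p_n\|_1$ up to $1/n$, and define
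$$\tilde P_n=Q_n*\mathcal N(0,n^{-2}I_d).$$
This is a probability measure with a density $\tilde p_n$. Its construction involves neither $\tau$ nor any reproducing kernel.

**Theorem 4.4.** *There is $C=C(s,d,\gamma,L,\kappa)$ such that the following hold for all $n\ge2$, $p\in\mathcal P$ and $\tau$.*

(a) $E\|\tilde p_n-p\|_1\le2E\|\hat p_n-p\|_1+Cn^{\kappa-1/2}$.

(b) $E\|\tilde P_n-P\|_\tau\le Cr_n(\tau)$, *and for every* $k\in\mathcal K_\tau$,
$$E\|\tilde P_n-P\|_k\le Cn^{-1/2}\big(1+\tau(n^\rho)\log n\big)^{1/2}.$$

(c) *Let $\mathcal K$ be translation invariant with $\tau_{\mathcal K}(R)\log R\to0$, and let $\mathcal F_H$ be $P$-Donsker. Then $\|\tilde P_n-P_n\|_{\mathcal F_H}=o_P(n^{-1/2})$ and $\sqrt n(\tilde P_n-P)\leadsto\mathbb G_P$ in $\ell^\infty(\mathcal F_H)$. Both assumptions hold if $\int_1^\infty\tau_{\mathcal K}(R)\,dR/R<\infty$.*

Thus $\tilde p_n$ is $L^1$ optimal whenever the pilot is and $\kappa\le d/(4s+2d)$. The next theorem shows that the bounds in (b) are sharp.

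**Theorem 4.5.** *Let $L\ge L_0(s,d,\gamma)$.*

(a) *There are $c>0$ and $n_0$ such that, for all $n\ge n_0$, all $\tau$ and all estimators $\hat P_n$,*
$$\sup_{p\in\mathcal P}E\|\hat P_n-P\|_\tau\ge c\,r_n(\tau).$$

(b) *If $\hat p_n$ is $L^1$ optimal, then for all large $n$ there is $\omega_n$ with $|\omega_n|\le n$ and*
$$\sup_{p\in\mathcal P}E|\phi_{\hat p_n}(\omega_n)-\phi_P(\omega_n)|\ge c\sqrt{(\log n)/n}.$$

(c) *If $\hat p_n$ is $L^1$ optimal and $\limsup_{R\to\infty}\tau(R)\log R=\infty$, then there is a single kernel $k\in\mathcal K_\tau$ with*
$$\limsup_n\ \sqrt n\,\sup_{p\in\mathcal P}E\|\hat p_n-P\|_k=\infty .$$

Corollary 4.3 and Theorems 4.4 and 4.5 give the table in Section 1. For the first row, apply (3.2) to $\mathcal K_\tau$, whose tail function lies between $\tau(R+1)$ and $\tau(R)$. The last two rows refer to maximal risks over $\mathcal P$.

## 5. Discussion

The obstruction in Theorem 4.5(c) arises only because the estimator is not told the kernel. If the Donsker class is known in advance, no further condition on it is needed. The idea of reconciling two estimators in this way goes back to Bickel and Ritov [3].

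**Proposition 5.1.** *Let $P$ have a density $p$, and let $\mathcal F_H$ be $P$-Donsker. Suppose that $\Pr(\|\hat p_n-p\|_1\le\delta_n)\to1$ and $\sqrt n\,\delta_n\to\infty$. Let $\bar p_n$ minimize $\|q-P_n\|_{\mathcal F_H}$, up to $1/n$, over the probability densities $q$ with $\|q-\hat p_n\|_1\le2\delta_n$, and let it be arbitrary if there are none. Then*
$$\Pr(\|\bar p_n-p\|_1\le3\delta_n)\to1\qquad\text{and}\qquad\|\bar p_n-P_n\|_{\mathcal F_H}=o_P(n^{-1/2}).$$

Two limitations remain. Theorem 4.1(b) does not cover the case where translation invariance, (E) and the moment condition all fail. Also, $\tilde p_n$ and $\bar p_n$ are defined by infinite-dimensional convex programs, and we make no claim about computing them.

## 6. Proofs

### 6.1. Proofs of Lemmas 3.3–3.5

**Lemma 3.3.** By scaling, we may assume $B=1$. Define
$$a^k=\Big(n^{-1}\iint k\,d\mu_i\,d\mu_j\Big)_{i<j},\qquad\xi(a)=\sum_{i<j}\varepsilon_i\varepsilon_ja_{ij}.$$
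For $k\in\mathcal K$ we have
$$\Big\|n^{-1/2}\sum_i\varepsilon_i\mu_i\Big\|_k^2\le u+2\xi(a^k),$$
and the Euclidean norm satisfies $|a^k|\le u$ by Cauchy–Schwarz.

Choose a probability measure $Q\ge n^{-1}\sum_i|\mu_i|$. Cauchy–Schwarz also gives $|a^k-a^{k'}|\le\|k-k'\|_{L^2(Q\otimes Q)}$. So $T=\{a^k:k\in\mathcal K_0\}$ has covering numbers at most $N(\epsilon)$.

The chaining bound for Rademacher chaos [8, Corollary 5.1.8] gives $E\sup_{T'}|\xi|\le CI(\delta)$ for every set $T'$ that has covering numbers at most $N(\epsilon)$ and lies in the centered ball of radius $\delta$. If $\mathcal K=\mathcal K_0$, take $T'=T$ and $\delta=u$.

In general, let $\Pi$ be the orthogonal projection onto the span of a minimal $\delta$-net of $T$. The chaining bound applies to $T'=(\mathrm{Id}-\Pi)T$. Since $\xi$ is linear and each $k\in\mathcal K$ is a mixture,
$$\sup_{k\in\mathcal K}|\xi(a^k)|\le\sup_{T'}|\xi|+u\,|\Pi(\varepsilon_i\varepsilon_j)_{i<j}| .$$
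The vector $(\varepsilon_i\varepsilon_j)_{i<j}$ has identity covariance, so the last term has mean at most $u\sqrt{N(\delta)}$. Take the infimum over $\delta$. ∎

**Lemma 3.4.** Write $M=M(P)$. Apply the contraction principle to the real and imaginary parts of the multipliers $e^{iz\cdot X_j}$. For every $z$,
$$E\sup_{|\omega-z|\le1}\Big|n^{-1/2}\sum_j\varepsilon_je^{i\omega\cdot X_j}\Big|\le2M. \tag{6.1}$$
By symmetrization, $U_z=\sup_{|\omega-z|\le1}\sqrt n|\phi_n-\phi_P|$ has mean at most $4M$. McDiarmid's inequality gives
$$\Pr\Big(U_z>4M+\sqrt{2(d+1)\log(2+|z|)}+u\Big)\le(2+|z|)^{-d-1}e^{-u^2/2}.$$
The unit balls centered at the points of $d^{-1/2}\mathbb Z^d$ cover $\mathbb R^d$. Summing over these points proves the first claim, with
$$Z_n=\sup_z\Big(U_z-\sqrt{2(d+1)\log(2+|z|)}\Big)_+.$$

Under (T), the variables $U_0$ are tight in $n$. By McDiarmid's inequality their means are bounded, and desymmetrization gives $M<\infty$.

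Finally,
$$n^{-1}\sum_j|e^{i\omega\cdot X_j}-e^{i\omega'\cdot X_j}|^2\le2|\omega-\omega'|\,\bar X,\qquad\bar X=n^{-1}\sum_j|X_j|.$$
The unit ball therefore has covering numbers at most $(1+C\bar X/\epsilon^2)^d$ in this empirical metric. Dudley's entropy bound and Jensen's inequality give the last claim. ∎

**Lemma 3.5.** The expectation is at most $2E\|\mathbb G_n\|_{\mathcal F_H}$, which is bounded by (2.2). Let $\mathcal G\subset\mathcal F_H$ be a finite $\delta$-net in $L^2(P)$. The expectation is also at most
$$2E\|\mathbb G_n\|_{(\mathcal F_H)_\delta}+\sum_{f\in\mathcal G}\big(E(f(Y_1)-f(X_1))^2\big)^{1/2}.$$
If $Y_1-X_1\to0$ in probability, the sum tends to $0$, because each $f$ is bounded and continuous. Now let $\delta\to0$ and use (2.2). ∎

### 6.2. Proof of Theorem 3.1

(a) Take measurable maps $\pi_j:\mathbb R^d\to\mathbb R^d$ with finite range such that $\pi_j(x)\to x$ for every $x$. The class $\{f\circ\pi_j:f\in\mathcal F_H\}$ is bounded and finite-dimensional, hence Donsker. By equicontinuity and dominated convergence,
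$$u_j=E\|\delta_{X_1}-\delta_{\pi_j(X_1)}\|_{\mathcal F_H}^2\to0 .$$
Symmetrization, Lemma 3.3 and the concavity of $\Omega$ give
$$E\sup_f|\mathbb G_n(f-f\circ\pi_j)|\le C\,\Omega(u_j)^{1/2}$$
for all $n$. So (2.3) holds.

(b) Represent each $f\in\mathcal F_H$ as $\int g\,e^{i\omega\cdot x}d\Lambda_k$, and let $f^R$ be the part of the integral over $\{|\omega|\le R\}$. The process $f\mapsto\mathbb G_nf^R$ is the image of $\sqrt n(\phi_n-\phi_P)$, restricted to this ball, under a bounded linear map. By (T), the class $\{f^R\}$ is Donsker.

By Lemma 3.4, for $R\ge1$,
$$\begin{aligned}E\sup_f|\mathbb G_n(f-f^R)|^2&\le C\sup_k\int_{|\omega|>R}\log(3+|\omega|)\,d\Lambda_k\\&\le C\Big(\tau_{\mathcal K}(R)\log(3+R)+\int_R^\infty\tau_{\mathcal K}(t)\frac{dt}t\Big).\end{aligned}$$
This tends to $0$ as $R\to\infty$, since
$$\tau_{\mathcal K}(R)\log R\le2\int_{\sqrt R}^R\tau_{\mathcal K}(t)\frac{dt}t. \tag{6.2}$$
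So (2.3) holds again.

(c) Let $\mathcal F^n\subset\mathcal F_H$ consist of the functions $\int_{|\omega|>n}g\,e^{i\omega\cdot x}d\Lambda_k$. By the Riemann–Lebesgue lemma, every sequence $f_n\in\mathcal F^n$ tends weakly to $0$ in $L^2(P)$. By total boundedness it tends to $0$ in norm. Hence $E\|\mathbb G_n\|_{\mathcal F^n}\to0$ by (2.2).

McDiarmid's inequality makes the squares uniformly integrable, so $E\|\mathbb G_n\|^2_{\mathcal F^n}\to0$ too. On the other hand, for large $n$,
$$E\|\mathbb G_n\|^2_{\mathcal F^n}\ge\sup_k\int_{|\omega|>n}(1-|\phi_P|^2)\,d\Lambda_k\ge\tau_{\mathcal K}(n)/2 .$$
Thus $\tau_{\mathcal K}(n)\to0$. ∎

### 6.3. Proof of Proposition 3.2

A rotation invariant measure on $\mathbb R^l$, $l\ge2$, is a mixture of uniform laws on circles centered at the origin. Hence every kernel in question is a mixture of members of
$$\mathcal K_0=\{J_0(|B(x-y)|):B\in\mathbb R^{2\times d}\},$$
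where $J_0$ is the Bessel function. This function is $1$-Lipschitz and satisfies $|J_0(u)|\le u^{-1/2}$. Replacing $|B(x-y)|$ by $\min\{|B(x-y)|,\epsilon^{-2}\}$ therefore changes the kernel by at most $2\epsilon$.

The truncated functions are a fixed monotone transform of quadratic forms. They form a VC-subgraph class with envelope $\epsilon^{-2}$ and index bounded in terms of $d$ [18, Lemmas 2.6.15 and 2.6.18]. By [18, Theorem 2.6.7], $N(\epsilon)\le(C/\epsilon)^{C}$ for $0<\epsilon<1$, with $C=C(d)$. So $I(1)<\infty$. ∎

### 6.4. Proof of Theorem 4.2

We first show that (S$_m$) holds if $B_{h_n}(p)=O(h_n^{s+m})$ for every density $p\in W^s_1$.

*Step 1.* We claim that, for every even probability density $\varphi\in C_c^\infty$,
$$\sup_{f\in\mathcal F_H}\|(f*K_{h_n}-f)*\varphi_{h_n}\|_\infty\le C_\varphi h_n^m. \tag{6.3}$$
Suppose not. Then there are $n_i$ and $x_i$ such that the functions $g_i=h_{n_i}^s\varphi_{h_{n_i}}(\cdot-x_i)$ satisfy
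$$h_{n_i}^{-s-m}B_{h_{n_i}}(g_i)\to\infty .$$
The $g_i$ are nonnegative and bounded in $W^s_1$. For $(c_i)\in\ell^1$, the sum $\sum c_ig_i$ is thus a linear combination of two densities in $W^s_1$. The continuous seminorms
$$(c_i)\mapsto h_n^{-s-m}B_{h_n}\Big(\sum_ic_ig_i\Big)$$
on $\ell^1$ are therefore pointwise bounded in $n$. By the Banach–Steinhaus theorem they are uniformly bounded, a contradiction.

For translation invariant kernels we can take all $x_i=0$. In that case only compactly supported densities are used.

*Step 2.* Let $W$ be a Schwartz function with $\int W=1$ and $\phi_W$ supported in the unit ball. Choose $A$ so large that $\|K-K*W_{1/A}\|_1\le1/2$. Since $h_n\asymp n^{-1/(2s+2m)}$, there is $A'$ such that, for every large $j$, some $h=h_n$ satisfies $4A\le2^jh\le A'$.

Let $f\in\mathcal F_H$ and $g=f*\chi_j$. The Fourier transforms of $g$ and $W_{h/A}$ have disjoint supports. Hence $g*K_h=g*(K-K*W_{1/A})_h$, and so $\|g*K_h\|_\infty\le\|g\|_\infty/2$. The function $\bar g=g-g*K_h$ thus satisfies $\|g\|_\infty\le2\|\bar g\|_\infty$.

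By Bernstein's inequality,
$$\|\bar g-\bar g*\varphi_h\|_\infty\le CA'\,\|\bar g\|_\infty\int|x|\varphi(x)\,dx .$$
Fix $\varphi$ so concentrated that the right side is at most $\|\bar g\|_\infty/2$. Then (6.3) gives
$$\|g\|_\infty\le4\|\bar g*\varphi_h\|_\infty\le4\|\chi_j\|_1C_\varphi h^m\le C2^{-jm}.$$
The finitely many remaining $j$ are trivial. This proves (3.1), and hence (S$_m$).

*Step 3.* If (S$_m$) fails, there is thus a density $p$ of the required kind with $\limsup_n\sqrt n\,B_{h_n}(p)=\infty$. Choose $f_n\in\mathcal F_H$ attaining at least half of the supremum in $B_{h_n}(p)$. The variables $\sqrt n(P_n*K_{h_n}-P)f_n$ have unbounded means and variances at most $\|K\|_1^2$. The theorem follows from Chebyshev's inequality. ∎

### 6.5. Proofs of Theorem 4.4 and Proposition 5.1

Both proofs use the following device. Let $\mathcal C$ be a countable partition of $\mathbb R^d$. Given the sample, draw $X_i'$ independently from $P$ conditioned on the cell containing $X_i$. The pairs $(X_i,X_i')$ are i.i.d., and both marginals are $P$. Put
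$$Q^*=\sum_{A\in\mathcal C}P_n(A)\,P(\cdot\mid A)=E\Big[n^{-1}\sum_i\delta_{X_i'}\,\Big|\,X_1,\dots,X_n\Big].$$
This is a probability measure with a density, and
$$E\|Q^*-P\|_1=\sum_AE|P_n(A)-P(A)|\le n^{-1/2}\sum_A\sqrt{P(A)}. \tag{6.4}$$

**Proposition 5.1.** Choose finite partitions $\mathcal C_n$ with $o(n\delta_n^2)$ cells such that, for each $x$, the diameter of the cell containing $x$ tends to $0$. By (6.4), $\|Q^*-P\|_1=o_P(\delta_n)$. So $Q^*$ is admissible with probability tending to $1$. By Jensen's inequality and Lemma 3.5, $\sqrt n\,E\|Q^*-P_n\|_{\mathcal F_H}\to0$. Both claims follow. ∎

**Theorem 4.4.** By Lemma 3.4, $M(P)$ is bounded on $\mathcal P$.

(a) It suffices to treat large $n$. Put $R=n^\rho$ and $b=R^{-d-3}$, and let $\mathcal C$ be the grid of cubes of side $b$. By Cauchy–Schwarz and the moment bound,
$$\sum_A\sqrt{P(A)}\le Cb^{-d/2}=Cn^\kappa .$$
We show that $Q^*\in\mathcal Q_n$ with probability at least $1-2/n$. Write
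$$D(\omega)=\sqrt n(\phi_n-\phi_{Q^*})(\omega)=n^{-1/2}\sum_j\big(e^{i\omega\cdot X_j}-E[e^{i\omega\cdot X_j'}\mid X_j]\big).$$
The summands are independent, centered and bounded by $2$.

By Jensen's inequality and Lemma 3.4,
$$E\sup_{|\omega|\le n^2}|D|\le2E\sup_{|\omega|\le n^2}\sqrt n\,|\phi_n-\phi_P|\le C+7\sqrt{d\log n}.$$
McDiarmid's inequality adds at most $\sqrt{8\log n}$, outside an event of probability $1/n$. This gives the second constraint in (4.6) for large $n$.

For the first constraint, let $m_\alpha(x)=E[(X_1'-x)^\alpha\mid X_1=x]$, so that $|m_\alpha|\le b^{|\alpha|}$. The $j$-th summand equals
$$-\sum_{\alpha\ne0}\frac{(i\omega)^\alpha}{\alpha!}\,m_\alpha(X_j)\,e^{i\omega\cdot X_j}.$$
Symmetrize, apply the contraction principle to each $m_\alpha$, and cover $\{|\omega|\le R\}$ by $CR^d$ unit balls. By (6.1),
$$E\sup_{|\omega|\le R}|D|\le C(e^{dRb}-1)R^d\le CR^{-2}.$$
On this ball the summands are bounded by $\sqrt d\,Rb$. For large $n$, McDiarmid's inequality therefore gives
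$$\Pr\Big(\sup_{|\omega|\le R}|D|>1/R\Big)\le e^{-cR^{2d+2}}\le1/n .$$

When $Q^*\in\mathcal Q_n$, the choice of $Q_n$ gives
$$\|Q_n-P\|_1\le\|Q^*-\hat p_n\|_1+\frac1n+\|\hat p_n-p\|_1\le2\|\hat p_n-p\|_1+\|Q^*-P\|_1+\frac1n .$$
Otherwise $\|Q_n-P\|_1\le2$. Let $G_n=\mathcal N(0,n^{-2}I_d)$. Convolution with $G_n$ is a contraction in total variation, and
$$\|P*G_n-P\|_1\le C/n. \tag{6.5}$$
Together with (6.4), this proves (a).

(b) Let $w(\omega)=e^{-|\omega|^2/2n^2}$ be the Fourier transform of $G_n$. By (4.6), the function $\sqrt n\,w\,|\phi_{Q_n}-\phi_n|$ is at most $n^{-\rho}$ on $\{|\omega|\le n^\rho\}$, and at most $C\sqrt{\log n}$ everywhere. By (2.1), for every sample,
$$\sqrt n\,\|\tilde P_n-P_n*G_n\|_\tau\le n^{-\rho}+C\sqrt{\tau(n^\rho)\log n}. \tag{6.6}$$
In view of (6.5), it remains to bound $(P_n-P)*G_n$. For a single kernel, $E\|(P_n-P)*G_n\|_k\le n^{-1/2}$, which gives the second bound in (b).

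For the first bound, Lemma 3.4 gives
$$n\,w^2|\phi_n-\phi_P|^2\le C(1+Z_n^2)\log\big(3+\min(|\omega|,n)\big).$$
For $k\in\mathcal K_\tau$, the $\Lambda_k$-integral of this logarithm is at most $\log4+\int_1^n\tau(t)\,dt/t$. Finally, $\tau(n^\rho)\log n\le\rho^{-1}\int_1^n\tau(t)\,dt/t$.

(c) With $\tau=\tau_{\mathcal K}$, the right side of (6.6) tends to $0$. Case 2 in the proof of Theorem 4.1 used only translation invariance, equicontinuity and the Donsker property to obtain $EV_n\to0$. Apply it with the Gaussian smoothing kernel and $h=1/n$. With (6.5), this gives $\|P_n*G_n-P_n\|_{\mathcal F_H}=o_P(n^{-1/2})$. The last sentence of (c) follows from Theorem 3.1(b) and (6.2). ∎

### 6.6. Proof of Theorem 4.5

Fix a Schwartz density $p_0$ whose Fourier transform is supported in $\{|\omega|<1\}$. For example, normalize the square of the Fourier transform of a real, even, smooth bump supported in $\{|\omega|<1/2\}$. Under $p_0$, the functions $e^{i\omega\cdot x}$, $\omega\in\mathbb Z^d$, are orthonormal.

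Choose $L_0$ so that $p_0(1+g)\in\mathcal P$ whenever $g$ is a real trigonometric polynomial without constant term and $\|\partial^\alpha g\|_\infty\le1/2$ for all $|\alpha|\le s$.

(a) Put $R_j=2^{2^j}$, and let $J$ be the largest integer with $R_J\le n^{1/(4s)}$. For $3\le j\le J$ let
$$I_j=\mathbb Z\cap(R_{j-1},R_j],\qquad a_j^2=2^{j-3}/n .$$
For $\theta\in\prod_jI_j$ define
$$p_\theta(x)=p_0(x)\Big(1+\sum_ja_j\cos(\theta_jx_1)\Big).$$
Since $\sum_ja_jR_j^s\le Cn^{-1/4}\sqrt{\log n}$, these densities belong to $\mathcal P$ for large $n$. For $l\in I_j$ we have $\phi_{p_\theta}(le_1)=(a_j/2)1\{l=\theta_j\}$.

Set $\lambda_j=\tau(R_j)-\tau(R_{j+1})$ for $j<J$, and $\lambda_J=\tau(R_J)$. For any $l_j\in I_j$, the measure $\sum_j\lambda_j(\delta_{l_je_1}+\delta_{-l_je_1})/2$ is the spectral measure of a kernel in $\mathcal K_\tau$. Hence
$$\|\mu\|_\tau^2\ge\sum_j\lambda_j\max_{l\in I_j}|\phi_\mu(le_1)|^2 .$$
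Let $\hat\theta_j$ maximize $|\phi_{\hat P_n}(le_1)|$ over $l\in I_j$. If $\hat\theta_j\ne\theta_j$, the error at one of these two frequencies is at least $a_j/4$. Therefore
$$\|\hat P_n-p_\theta\|_\tau^2\ge H:=\frac1{16}\sum_j\lambda_ja_j^2\,1\{\hat\theta_j\ne\theta_j\}.$$

Let $\theta$ be uniformly distributed. The Kullback–Leibler divergence of $p_\theta$ from the density with the $j$-th term deleted is at most the $\chi^2$ divergence, which is at most $a_j^2$. Also $|I_j|\ge R_j/2$. Fano's inequality, conditionally on the other coordinates of $\theta$, gives
$$\Pr(\hat\theta_j\ne\theta_j)\ge1-\frac{2^{j-3}+\log2}{(2^j-1)\log2}\ge\frac12 .$$
Put $H_*=\frac1{16}\sum_j\lambda_ja_j^2$. Then $H\le H_*$ and $EH\ge H_*/2$, so $E\sqrt H\ge\sqrt{H_*}/2$. Summation by parts gives
$$nH_*\ge c\sum_{j=3}^J2^j\tau(R_j)\ge c\int_{R_3}^{R_{J+1}}\tau(t)\frac{dt}t .$$

Le Cam's two-point bound for $p_0$ and $p_0(1+n^{-1/2}\cos x_1)$, with the kernel $\cos(x_1-y_1)\in\mathcal K_\tau$, gives the further lower bound $cn^{-1/2}$. Since $\tau$ is nonincreasing and $R_{J+1}>n^{1/(4s)}$,
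$$\int_1^n\tau(t)\frac{dt}t\le4s\Big(\log R_3+\int_{R_3}^{R_{J+1}}\tau(t)\frac{dt}t\Big).$$
The two lower bounds together prove (a).

(b) We combine a change of measure, in the spirit of Brown and Low [4], with $L^1$–$L^\infty$ duality. Choose $\beta$ and then $q\ge2$ such that
$$\frac1{2s+d}<\beta<\min\Big(\frac1{2s},\frac1d\Big),\qquad\frac d{2s+d}+\frac8q<\beta d. \tag{6.7}$$
Let
$$\Gamma=\{1,\dots,\lfloor n^\beta\rfloor\}^d,\qquad a=q^{-1}\sqrt{(\log n)/n},\qquad p_\omega=p_0\,(1+a\cos(\omega\cdot x)).$$
For large $n$ we have $|\Gamma|\le n$, and every $\omega\in\Gamma$ satisfies $|\omega|\le n$ and $p_\omega\in\mathcal P$. Write $E_0$ and $E_\omega$ for expectations under $p_0$ and $p_\omega$, and $\|\cdot\|_q$ for the $L^q$ norm under $p_0$.

Suppose that, for all $\omega\in\Gamma$,
$$E_0|\phi_{\hat p_n}(\omega)|\le a/8\qquad\text{and}\qquad E_\omega|\phi_{\hat p_n}(\omega)-a/2|\le a/8 .$$
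We derive a contradiction for large $n$. Put $\ell_{\omega,i}=\prod_{j\le i}(1+a\cos(\omega\cdot X_j))$. Then
$$E_0\Big[(\ell_{\omega,n}-1)\int\cos(\omega\cdot x)(\hat p_n-p_0)(x)\,dx\Big]=(E_\omega-E_0)\operatorname{Re}\phi_{\hat p_n}(\omega)\ge\frac a4 .$$
Summing over $\omega$ gives
$$\frac{a|\Gamma|}4\le E_0\big[\|\hat p_n-p_0\|_1\|T\|_\infty\big],\qquad T(x)=\sum_{\omega\in\Gamma}(\ell_{\omega,n}-1)\cos(\omega\cdot x). \tag{6.8}$$

By Hoeffding's lemma, $E_0\ell_{\omega,i}^q\le e^{nq^2a^2/2}\le n$. For fixed $x$, the variable $T(x)$ is the sum of the martingale differences
$$\xi_i=a\sum_{\omega\in\Gamma}\ell_{\omega,i-1}\cos(\omega\cdot x)\cos(\omega\cdot X_i).$$
They satisfy $\|\xi_i\|_q\le a|\Gamma|n^{1/q}$. By orthogonality, the conditional variance of $\xi_i$ given $X_1,\dots,X_{i-1}$ satisfies
$$\sigma_i^2\le a^2\sum_{\omega\in\Gamma}\ell_{\omega,i-1}^2 .$$
The Burkholder–Rosenthal inequality [5] and $|\Gamma|\le n$ now give
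$$\|T(x)\|_q\le C_q\Big(\Big\|\sum_i\sigma_i^2\Big\|_{q/2}^{1/2}+\Big(\sum_i\|\xi_i\|_q^q\Big)^{1/q}\Big)\le Ca\sqrt{n|\Gamma|}\;n^{2/q}.$$
Nikol'skii's inequality for trigonometric polynomials gives $\|T\|_\infty\le C|\Gamma|^{1/q}\|T\|_{L^q([0,2\pi]^d)}$. By Fubini's theorem,
$$\big(E_0\|T\|_\infty^q\big)^{1/q}\le Ca\sqrt{n|\Gamma|}\;n^{3/q}.$$

Since $\|\hat p_n-p_0\|_1$ is bounded, its norm in $L^{q/(q-1)}$ is at most
$$C\big(E_0\|\hat p_n-p_0\|_1\big)^{1-1/q}\le Cn^{-s/(2s+d)+1/q}.$$
Hölder's inequality in (6.8) then yields $|\Gamma|\le Cn^{d/(2s+d)+8/q}$. Since $|\Gamma|\asymp n^{\beta d}$, this contradicts (6.7) for large $n$.

(c) Choose large increasing integers $n_j$, $j\ge1$, with $\tau(n_j)\log n_j\ge4^j$. With $\omega_n$ from (b), let $k$ have the spectral measure
$$\Lambda_k=\sum_{j\ge1}2^{-j}\tau(n_j)\,\frac{\delta_{\omega_{n_j}}+\delta_{-\omega_{n_j}}}2 .$$
If $|\omega_{n_j}|>R$, then $n_j>R$ and so $\tau(n_j)\le\tau(R)$. Hence $k\in\mathcal K_\tau$. By (2.1) and (b),
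$$\sqrt{n_j}\,\sup_{p\in\mathcal P}E\|\hat p_{n_j}-P\|_k\ge c\big(2^{-j}\tau(n_j)\log n_j\big)^{1/2}\ge c\,2^{j/2}\to\infty.\qquad∎$$
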